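# A SHORT PROOF OF THE CONVERGENCE OF PLANAR LERW IN FINITELY CONNECTED DOMAINS

Claude

*Autonomous unpublished manuscript*

Zhan proved that loop-erased random walk (LERW) in a finitely connected domain, started at the boundary and aimed at an interior point, a prime end or a side arc, converges to a Loewner evolution driven by $\sqrt2B(t)$ plus an explicit drift. We give a short proof of this theorem. The main step is an exact identity that exchanges the target of the LERW with that of an independent random walk. It passes to the limit through hitting probabilities of macroscopic sets, so no discrete Poisson kernel has to be estimated in a slit domain. The three kinds of targets are treated together, and the boundary need not be flat near them. Neither the simply connected case nor any property of SLE is assumed.

## 1. Introduction.

Erasing the loops of a random walk in chronological order produces the LERW. Schramm [17] introduced SLE to describe its planar scaling limit, and Lawler, Schramm and Werner [12] proved convergence to radial $\mathrm{SLE}_2$ in simply connected domains. Zhan [20, Theorem 4.2] extended this to finitely connected domains and to three kinds of targets. He called the limit continuous LERW.

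The proof in [20] shows that the discrete Poisson kernel with its pole at the tip of the path converges, uniformly over slit domains. A Skorokhod embedding and Lipschitz estimates for the drift then give convergence of the driving functions. This is upgraded to local couplings of the curves, which are finally glued together. The boundary targets need further arguments and flatness assumptions.

In simply connected domains, the method has since been extended to other graphs [19] and freed from flatness [4, 7, 18], and the embedding can be replaced by the tightness theory of [8]. These proofs still rest on the convergence of Poisson kernels in slit domains. The proof in [13] uses sharp asymptotics of the LERW Green function instead. Lawler [10] defined SLE in multiply connected domains by weighting the simply connected law with the Brownian loop measure. Cai [2] characterized the limit in Jordan domains through loop soups and Green functions of the complement of the path. To connect LERW with a Loewner evolution, both of these approaches rely on the simply connected theorem.

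Our proof needs no discrete estimate at the tip. Take an LERW aimed at one target, and an independent walk aimed at a second target, stopped when it hits the LERW. Up to a constant, the weight of the piece of the LERW that ends at the hitting point is symmetric in the two targets (Lemma 6.1). Donsker's theorem carries this symmetry to any subsequential limit. Only then do we differentiate, by Hadamard's formula, and the Poisson kernel martingale appears directly in the continuum. The embedding, the topology on hulls, the Lipschitz estimates and the gluing are not needed either.

Several ingredients are old, and we reprove them in the form needed.

- The martingale, and its meaning as a density between two LERW laws, come from [12]. The exchange of targets is in the spirit of Fomin's path switching [5].
- Equation (4.4) and the comparison of orders of poles are from [20]. Hadamard's formula is used for Loewner chains in [4, 6].
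- Proving tightness before identifying the limit is the strategy of [8]. The quasi-loop argument is Schramm's [17, Lemma 3.4], and is also adapted in [20].
- Lemmas 5.2 and 5.3 are weak forms, in one fixed domain, of estimates found in [3, 12, 18, 19]. The maximum principle argument and the use of conductance come from those papers.

What appears to be new is the use of the exchange identity in place of the convergence of an observable.

Section 2 fixes notation and lists the classical facts we use. Section 3 defines continuous LERW and states the theorems. Section 4 characterizes the process by martingales, Section 5 proves tightness, and Section 6 identifies the limit.

## 2. Some notation.

**2.1. *Domains and targets.*** Let $D\subset\widehat{\mathbb C}$ be a domain whose complement consists of finitely many disjoint continua, none of them a point. It may be unbounded or contain $\infty$. Assume that $0\in\partial D$ and $(0,\delta_D]\subset D$ for some $\delta_D>0$. This segment determines a prime end $0_+$.

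Fix a conformal map $f$ of $D$ onto a domain $\Omega$ obtained from the upper half plane $\mathbb H$ by removing finitely many disjoint closed analytic Jordan regions, the *holes*, with $f(0_+)=0$. Let $\overline\Omega$ be the closure of $\Omega$ in the sphere, and $d$ the spherical metric on it. The prime ends of $D$ are the points of $\partial\Omega$. A *side arc* is a connected set of prime ends with more than one point.

We transport objects from $D$ to $\Omega$ without renaming them. Limits and neighborhoods refer to $d$, while the words *Euclidean* and *spherical* will refer to the original position in $D$. Put $\Omega^\circ=f(D\cap\mathbb C)$.

The target is one of the following:

- **(I)** a point $z_e\in D\cap\mathbb C$;
- **(P)** a prime end $w_e\ne0_+$;
- **(A)** a side arc $I_e$ whose closure omits $0_+$.

Let $E\subset\overline\Omega$ be the closure of the target, and fix $o\in\Omega^\circ\setminus E$. Let $u$ be, respectively, the Green function with pole $z_e$, the Poisson kernel with pole $w_e$, or the harmonic measure of $I_e$, scaled so that $u(o)=1$. In cases (I) and (P), $u$ is the only positive harmonic function on $\Omega\setminus E$ that vanishes on $\partial\Omega\setminus E$ and equals $1$ at $o$.

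**2.2. *Loop-erased random walk.*** Let $S$ be simple random walk on $\delta\mathbb Z^2$, moving along the edges and killed when it meets $\partial D$. The last, possibly partial, edge is a *boundary edge*, and it determines a prime end. Let $D^\delta$ be the set of vertices in $D$ that $S$ can reach from the vertex $x_\delta=\delta$. For small $\delta$ it contains all vertices in any given compact subset of $\Omega^\circ$. Let $o_\delta$ be a vertex nearest to $o$.

Start $S$ at $x_\delta$ and condition it as follows.

- In case (I), it hits a vertex $y_\delta$ nearest to $z_e$, and is stopped there.
- In case (P), it is killed on a prescribed boundary edge issuing from $y_\delta\in D^\delta$, where $y_\delta\to w_e$.
- In case (A), it is killed at a prime end in $I_e$.

Erase the loops and prepend $[0,\delta]$. The result is the LERW curve $q_\delta(t)$, $-1\le t\le\chi_\delta$. The mesh may be restricted to any set accumulating at $0$.

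Let $G_A$ be the Green function of $S$ killed also on a set $A$ of vertices, and let $G=G_\varnothing$. In cases (I) and (P), let $\nu$ be a point mass at $y_\delta$. In case (A), let $\nu(y)$ be proportional to the number of boundary edges from $y$ to $I_e$. Put
$$u^\delta_A=G_A\nu,\qquad u^\delta=G\nu,$$
and scale $\nu$ so that $u^\delta(o_\delta)=1$. Let $Y$ be the random path in $D^\delta$ from $x_\delta$ that equals $(\omega_0,\dots,\omega_n)$ with probability $4^{-n}\nu(\omega_n)/u^\delta(x_\delta)$.

For a simple path $\eta=(\eta_0,\dots,\eta_k)$ from $x_\delta$, let $\eta^-$ be $\eta$ without its last vertex. Let $p(\eta)$ be the probability that the loop-erasure $\mathrm{LE}(Y)$ begins with $\eta$. Cutting $Y$ at its last visits to $\eta_0,\dots,\eta_{k-1}$ gives
$$u^\delta(x_\delta)\,p(\eta)=m(\eta)\,u^\delta_{\eta^-}(\eta_k),\qquad m(\eta)=\prod_{j<k}\tfrac14G_{\{\eta_0,\dots,\eta_{j-1}\}}(\eta_j,\eta_j).\tag{2.1}$$
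The factor $m(\eta)$ does not depend on the target.

Apart from the boundary edges at its ends, $q_\delta$ has the law of $\mathrm{LE}(Y)$. This is immediate in cases (P) and (A). In case (I), if $\eta_k=y_\delta$, then $\mathbf P[\mathrm{LE}(Y)=\eta]$ is proportional to $4^{-k}\prod_{j\le k}G_{\{\eta_0,\dots,\eta_{j-1}\}}(\eta_j,\eta_j)$. The product does not depend on the order of the vertices, because
$$G_A(x,x)G_{A\cup\{x\}}(y,y)=G_A(x,x)G_A(y,y)-G_A(x,y)^2.$$
Moving $y_\delta$ to the front gives $G(y_\delta,y_\delta)$ times the weight of $\eta$ for the walk stopped at $y_\delta$.

**2.3. *Classical facts.*** Besides elementary Loewner theory [9, Chapter 4] and stochastic calculus [16], we use the following.

**(F1)** *For each $\varepsilon>0$ there is $\rho>0$ such that every curve in $D$ of spherical diameter less than $\rho$ has $d$-diameter less than $\varepsilon$.* For a Riemann map $g$ onto the disc this is Koebe's lemma, a consequence of the length-area estimate [15, Chapter 2]. In general, take the map $g$ for the complement of each component of $\widehat{\mathbb C}\setminus D$, and note that $f\circ g^{-1}$ extends continuously to the unit circle. In particular, the $d$-diameters of edges tend to $0$ uniformly.

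**(F2)** (Weak Beurling estimate.) *If a connected set comes within distance $r$ of a vertex $z$ and reaches distance $R$ from $z$, then the walk from $z$ gets to distance $R$ without meeting the set with probability at most $C((r+\delta)/R)^\beta$.* Here $C,\beta>0$ are absolute. The reason is that the walk closes a loop, with probability bounded below, in each dyadic annulus it crosses. The estimate also holds in the spherical metric, where near $\infty$ one uses annuli centered at the origin as well.

**(F3)** Donsker's theorem; the conformal invariance of planar Brownian motion $W$, and the fact that it misses points; and the discrete Harnack inequality. Locally bounded discrete harmonic functions have subsequences converging locally uniformly to harmonic functions. See [9, 11].

**(F4)** (Dirichlet's principle [14, Chapter 2].) *The effective conductance between vertex sets $A$ and $A'$ is at most $\sum_{\rm edges}(\nabla F)^2$ for any $F$ that equals $0$ on $A$ and $1$ on $A'$.*

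**(F5)** Curves in $\overline\Omega$, with the uniform distance minimized over increasing reparametrizations, form a Polish space $\mathcal C$. *A family is relatively compact if, for each $\rho>0$, its members can be cut into a bounded number of arcs of diameter at most $\rho$* [1, Section 2].

## 3. Continuous LERW.

**3.1. *The driving equation.*** This subsection and Section 4 take place in $\mathbb H$. A continuous real function $\xi$ with $\xi_0=0$ drives the Loewner equation
$$\partial_t\varphi_t(z)=\frac2{\varphi_t(z)-\xi_t},\qquad\varphi_0(z)=z,$$
with hulls $K_t$. Let $L$ be the union of $E$ and the holes. We only consider time intervals $[0,T)$ on which $\overline{K_t}\cap L=\varnothing$. Then
$$r_t=1\wedge\inf_{z\in L}|\varphi_t(z)-\xi_t|$$
is positive and continuous. With $\tau$ the exit time of $W$ from $\Omega\setminus K_t$, put
$$u_t(z)=u(z)-\mathbf E_z[u(W_\tau);W_\tau\in K_t],\qquad J_t=u_t\circ\varphi_t^{-1}.$$
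Up to a constant factor, $u_t$ is the Green function, Poisson kernel or harmonic measure of the target in $\Omega\setminus K_t$.

By reflection, $J_t$ is harmonic in the disc $|w-\xi_t|<r_t$. On its real diameter define
$$Q_t(x)=\partial_yJ_t(x)>0,\qquad X_t=Q_t'(\xi_t)/Q_t(\xi_t).$$
Expand $J_t(\xi_t+\rho e^{i\theta})=\sum c_n\rho^n\sin n\theta$. Since $J_t>0$ for $0<\theta<\pi$ and $|\sin2\theta|\le2\sin\theta$ there, we have $|c_2|r_t\le2c_1$. Thus
$$|X_t|\le4/r_t.\tag{3.1}$$

Following [20], a *continuous LERW* is the Loewner chain of an adapted solution of
$$\xi_t=\sqrt2B_t+2\int_0^tX_s\,ds,\qquad0\le t<T,\tag{3.2}$$
where $B$ is a standard Brownian motion, and the solution is *maximal*: if $T<\infty$, it does not extend to a solution on $[0,T]$. In [20] the equation is solved path by path. We need only uniqueness in law. Let
$$\tau_n=\inf\{t<T:\ t+|\xi_t|+1/r_t\ge n\},\qquad\inf\varnothing=\infty.$$

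**Lemma 3.1.** (i) *If $d(K_t,E)\to0$ as $t\uparrow T$, or if $\xi$ is a maximal solution of (3.2), then $\tau_n<T$ for all $n$, and $\tau_n\uparrow T$.*

(ii) *All adapted maximal solutions of (3.2) have the same law.*

*Proof.* (i) Suppose $\tau_n=\infty$. Then $T\le n$, $|\xi_t|\le n$ and $r_t\ge1/n$. The Loewner vector field is uniformly Lipschitz at distance at least $1/(2n)$ from $\xi_t$. By Gronwall's inequality, the flow of a fixed neighborhood of $L\cup\{\infty\}$ keeps that distance from $\xi_t$. So the hulls avoid this neighborhood. If $\xi$ solves (3.2), it moreover extends to a solution on $[0,T]$, by (3.1). Either hypothesis is thus contradicted. Finally, $\tau_n\uparrow T$ by continuity.

(ii) Continue $\xi$ after $\tau_n$ with the increments of $\sqrt2B$. The result solves an equation whose drift $2X_t\mathbf 1_{t<\tau_n}$ is a bounded nonanticipating functional of the path. Girsanov's theorem determines its law. Now let $n\to\infty$. □

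**3.2. *The theorems.*** Let $\gamma^\delta\in\mathcal C$ be the curve $q_\delta$ viewed in $\overline\Omega$.

**Theorem 3.1.** *For each kind of target, continuous LERW exists. Its hulls are almost surely generated by a simple curve $\gamma$ that converges to a point of $E$, and $\gamma^\delta\to\gamma$ in law in $\mathcal C$.*

Let $\gamma_0(t)$, $0<t<S_0$, be $f^{-1}\circ\gamma$ after any continuous increasing time-change, for instance the one in [20]. For a neighborhood $U$ of $0_+$, let $T_U$ be the time at which $\gamma_0$ first leaves $U$.

**Theorem 3.2.** *In case (P), assume that $f^{-1}$ has a finite limit at the target.*

(i) *Given $U$ and $\varepsilon>0$, for all small $\delta$ there are a coupling of $q_\delta$ with $\gamma_0$ and an increasing homeomorphism $\breve u:(-1,\chi_\delta)\to(0,S_0)$ such that*
$$\mathbf P\Big[\sup_{T_U\le t<S_0}|q_\delta(\breve u^{-1}(t))-\gamma_0(t)|<\varepsilon\Big]>1-\varepsilon.$$

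(ii) *If $0_+$ is degenerate, that is, $f^{-1}$ extends continuously to $0$, then the supremum may be taken over $0<t<S_0$.*

This contains [20, Theorem 4.2] for all three targets. There the boundary is assumed flat near $w_e$ in case (P), which implies our assumption, and flat near the ends of $I_e$, if it has any, in case (A). Both theorems are proved in Section 6.

## 4. Observables and martingales.

**4.1. *Hadamard's formula.*** A *slit* is a simple curve $\gamma(t)$, $0\le t<T$, with $\gamma(0)=0$ and $\gamma(0,T)\subset\Omega\setminus E$, parametrized by half-plane capacity. It has a continuous driving function $\xi$, and $\varphi_t(\gamma(t,t+h])$ shrinks to $\xi_t$ as $h\downarrow0$.

Let $\Omega_t=\varphi_t(\Omega\setminus K_t)$. For $x\in\mathbb R$, let $R_t(\cdot,x)$ be the bounded harmonic function in $\Omega_t$ that vanishes on $\mathbb R$ and equals $\operatorname{Im}\frac{-1}{w-x}$ on the boundaries of the holes. Then
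$$P_t(w,x)=\operatorname{Im}\frac{-1}{w-x}-R_t(w,x)\tag{4.1}$$
is $\pi$ times the Poisson kernel of $\Omega_t$.

**Lemma 4.1.** *For every slit and $z\in\Omega\setminus(K_t\cup E)$,*
$$\partial_tu_t(z)=-2Q_t(\xi_t)P_t(\varphi_t(z),\xi_t).\tag{4.2}$$
*Near the graph of $\xi$, the function $Q_t(x)$, its $x$-derivatives and $\partial_tQ_t(x)$ exist and are jointly continuous. At $x=\xi_t$,*
$$\partial_tQ_t+Q_t''=\lambda_tQ_t,\tag{4.3}$$
*where $\lambda_t$ does not depend on the target.*

*Proof.* Both $u(z)-u_t(z)$ and $R_t(\varphi_t(z),\xi_t)$ are expectations over the exit point of $W$ from $\Omega\setminus K_t$. They are continuous in $t$, because the probability of hitting $\gamma[s,t]$ tends to $0$ as this arc shrinks to a point. So $J_t$ and $R_t(\cdot,\xi_t)$ are locally bounded harmonic functions that depend continuously on $t$. Hence all their space derivatives are jointly continuous, also after reflection near $\xi_t$.

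Put $w=\varphi_t(z)$ and $A=\varphi_t(\gamma(t,t+h])$, and let $\tau$ be the exit time from $\Omega_t\setminus A$. On $A$ we have $J_t=(Q_t(\xi_t)+o(1))\operatorname{Im}$ as $h\downarrow0$. Therefore
$$u_t(z)-u_{t+h}(z)=\mathbf E_w[J_t(W_\tau);W_\tau\in A]=(Q_t(\xi_t)+o(1))\,\mathbf E_w[\operatorname{Im}W_\tau;W_\tau\in A].$$
The function $\psi(w)=\operatorname{Im}(w-\varphi_{t+h}\circ\varphi_t^{-1}(w))$ is bounded and harmonic in $\mathbb H\setminus A$, with boundary values $\operatorname{Im}w$. So the last expectation equals
$$\psi(w)-\mathbf E_w[\psi(W_\tau);W_\tau\text{ is on a hole}].$$
By the Loewner equation, $\psi(w)/h\to2\operatorname{Im}\frac{-1}{w-\xi_t}$ locally uniformly in $\mathbb H$. The expectation is thus $2hP_t(w,\xi_t)+o(h)$. This proves (4.2) for the right derivative. That derivative is continuous, so (4.2) follows.

Near $\xi_t$, write $J_t=\operatorname{Im}F_t$ with $F_t$ holomorphic and real on $\mathbb R$. Then $F_t'$ extends $Q_t$, and we keep the name $Q_t$ for it. Differentiate $J_t\circ\varphi_t=u_t$ and use (4.1) and (4.2):
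$$\partial_tJ_t(w)=-2\operatorname{Im}\frac{Q_t(w)-Q_t(\xi_t)}{w-\xi_t}+2Q_t(\xi_t)R_t(w,\xi_t).$$
The right side is jointly continuous and is harmonic in a full disc about $\xi_t$. We may therefore integrate in $t$ and apply $\partial_y$ at real points. This shows that $\partial_tQ_t$ exists and is continuous. At $w=\xi_t$ it gives (4.3), with $\lambda_t=2\partial_yR_t(w,\xi_t)|_{w=\xi_t}$. □

**4.2. *A martingale characterization.*** Suppose the slit avoids $v\in\Omega\setminus E$. Let $Q^v_t$ be the function $Q_t$ for the interior target $v$. It is the normal derivative of a Green function, so $Q_t^v(x)$ is a constant multiple of $P_t(\varphi_t(v),x)$. Put
$$n^v(t,x)=Q^v_t(x)/Q_t(x),\qquad N^v_t=n^v(t,\xi_t).$$
Applying (4.3) to the numerator and the denominator gives
$$\partial_tn^v+\partial_x^2n^v+2X_t\,\partial_xn^v=0\quad\text{at }(t,\xi_t).\tag{4.4}$$

**Proposition 4.1.** *Let $v_1,v_2,\dots$ be dense in $\Omega\setminus E$. Let $\gamma$ be a random slit that almost surely tends to $E$ and avoids every $v_j$. If every $N^{v_j}$ is a local martingale on $[0,T)$ in the filtration of $\xi$, then $\gamma$ generates a continuous LERW.*

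*Proof.* Let $\mathbf N_t$, $\mathbf a_t$ and $\mathbf b_t$ be the vectors in $\mathbb R^m$ whose coordinates are $n^{v_j}$, $\partial_xn^{v_j}$ and $\frac12\partial_x^2n^{v_j}$ at $(t,\xi_t)$, for $j\le m$.

For each $t$, the vectors $\mathbf a_t$ and $\mathbf b_t$ are linearly independent when $m$ is large. Otherwise, by the density of the $v_j$, a nontrivial combination of the functions $\partial_x^kP_t(\cdot,\xi_t)$, $k=0,1,2$, would vanish on $\Omega_t$. But by (4.1) these have poles of orders $1,2,3$ at $\xi_t$.

Stop at $\tau_m$, or earlier if the Gram determinant of $\mathbf a_t,\mathbf b_t$ falls to $1/m$. The determinant is continuous in $t$ and increases with $m$, so these stopping times increase to $T$. Up to such a time there are continuous adapted vectors $\mathbf a_t^*,\mathbf b_t^*$ dual to $\mathbf a_t,\mathbf b_t$.

Take partitions of $[0,t]$ with mesh tending to $0$. By Taylor's formula and (4.4), uniformly over their intervals $[s,s+\Delta s]$,
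$$\Delta\mathbf N=\mathbf a_s(\Delta\xi-2X_s\Delta s)+\mathbf b_s\big((\Delta\xi)^2-2\Delta s\big)+o\big(\Delta s+(\Delta\xi)^2\big).$$
Multiply by $\mathbf b_s^*$ and sum. The left side converges in probability to a stochastic integral. So $\sum(\Delta\xi)^2$ is bounded in probability, and then it converges to $2t+\int_0^t\mathbf b^*\cdot d\mathbf N$. Multiplying by $\mathbf a_s^*$ instead now gives
$$\xi_t-2\int_0^tX_s\,ds=\int_0^t\mathbf a^*\cdot d\mathbf N.$$
Thus $\xi$ is a semimartingale, and $\langle\xi\rangle_t-2t=\int_0^t\mathbf b^*\cdot d\mathbf N$. This is a continuous local martingale of finite variation, so it vanishes.

Lévy's theorem gives (3.2), with $B$ continued independently after $T$. The solution is maximal because $\gamma$ tends to $E$. □

## 5. Tightness.

**5.1. *Some estimates.*** Constants may depend on the domain, the target and any fixed sets, but not on $\delta$, which is taken small.

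**Lemma 5.1.** *Start $S$ at $z_\delta\in D^\delta$, where $z_\delta\to z$.*

(i) *If $z\in\partial\Omega$, the $d$-diameter of its path tends to $0$ in probability.*

(ii) *If $z\in\Omega^\circ$, its path converges in law to that of $W$ from $z$ stopped at the boundary, both in the Euclidean metric and in $d$. Suppose further that lattice paths $K_\delta$ from $x_\delta$ converge in $\mathcal C$ to a curve $K\subset\Omega^\circ\cup\{0\}$ with $z\notin K$. Then the same holds with $S$ stopped also on $K_\delta$, and $W$ on $K$.*

*Proof.* (i) The spherical distance from $z_\delta$ to $\widehat{\mathbb C}\setminus D$ tends to $0$. Apply (F2) and (F1).

(ii) Run $W$ in $D$ until it is within Euclidean distance $r$ of $\partial D\cup K$. This piece is a compact subset of $\Omega^\circ\setminus K$. By Donsker's theorem, with high probability $S$ can be coupled to follow it closely without being stopped.

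By then $S$ has come within $2r$ of $\partial D\cup[0,\delta]\cup K_\delta$, a union of connected sets with diameters bounded below. By (F2), after the first such moment it moves at most $\sqrt r$ before being stopped, except with a probability that is small with $r$. The same is true of $W$. By (F1) these last pieces are also small in $d$. □

By passing to subsequences, we may use this lemma uniformly in the starting point.

**Lemma 5.2.** *Let $z_\delta\in D^\delta$ tend to $z\in\partial\Omega\cup(\Omega^\circ\setminus\{o\})$. Then $h=G(\cdot,z_\delta)/G(o_\delta,z_\delta)$ is bounded outside each neighborhood $U$ of $z$.*

*Proof.* Let $y\notin U$ be a vertex. There is a lattice path $\Gamma$ from $y$ to $z_\delta$ on which $h\ge h(y)$. Otherwise $h(S)$, started at $y$, would be a bounded martingale until it left $\{h\ge h(y)\}$, and it leaves this set almost surely by recurrence.

If $z\in\Omega^\circ$, then $\Gamma$ crosses a fixed small circle about $z$, where $h\le C$ by Harnack's inequality.

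If $z\in\partial\Omega$, take a small half-annulus in $U\cap\Omega^\circ$ around $z$, and a vertex $y_1$ near a fixed point of it. The half-annulus has two ends on $\partial\Omega$. By Lemma 5.1(ii), for either end, the walk from $y_1$ stays in the half-annulus until it is killed on that end with probability at least $c>0$.

Two such trajectories, one for each end, together separate $y$ from $z_\delta$, so one of them meets $\Gamma$. Hence, for one of the two ends, all such trajectories meet $\Gamma$. Since $h$ is superharmonic, $c\,h(y)\le h(y_1)$. By Harnack's inequality, $h(y_1)\le C$. □

Let $U$ be a small half-disc about $0$ whose closure avoids $E$ and, if $\infty\in D$, the point $f(\infty)$. Let $\sigma$ be the first time a path visits a vertex outside $U$. A stopping time that is not reached before the path ends equals $\infty$.

**Lemma 5.3.** (i) *$u^\delta\to u$ uniformly outside each neighborhood of $E$. In case (A), $u^\delta$ is uniformly bounded on all of $D^\delta$.*

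(ii) *For the walk $S$ from $x_\delta$, we have $\mathbf P[\sigma<\infty]\le C\,u^\delta(x_\delta)$.*

*Proof.* (i) In case (A), $u^\delta$ is the normalized probability of being killed on $I_e$. By Lemma 5.1(ii) it is bounded and converges to $u$ locally uniformly in $\Omega^\circ$. In cases (I) and (P), Lemma 5.2 bounds $u^\delta$ away from $E$.

In all cases, Lemma 5.1(i) and optional stopping now show that $u^\delta$ is uniformly small near $\partial\Omega$, away from $E$. Subsequential limits are harmonic in $\Omega^\circ\setminus E$. If $\infty\in D$, the singularity at $f(\infty)$ is removable, and the convergence near it is uniform by the maximum principle. In cases (I) and (P), the uniqueness noted in Section 2.1 identifies the limit as $u$.

(ii) Let $A$ and $A'$ be the sets of vertices at $d$-distance at most $r$ and at least $2r$ from $0$, with $r$ so small that $A'$ contains every vertex outside $U$. For $z\in A$, let $e(z)$ be the probability that $S$ from $z$ reaches $A'$ without returning to $A$. It vanishes unless $d(z,0)\ge r/2$. Decomposing at the last visit to $A$ before $A'$, and using the symmetry of $G$ and Lemma 5.2, we get
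$$\mathbf P[\sigma<\infty]\le\sum_{z\in A}G(x_\delta,z)e(z)\le C\,G(x_\delta,o_\delta)\sum_{z\in A}e(z).$$

The last sum increases if the walk stays put instead of being killed. It is therefore at most the effective conductance between $A$ and $A'$. By (F1), every lattice path from $A$ to $A'$ has spherical length at least some $\rho>0$. Apply (F4) to $F=1\wedge(\ell/\rho)$, where $\ell(z)$ is the infimum of the spherical lengths of paths in $D^\delta$ from $A$ to $z$. The squares of the spherical lengths of all edges of $\delta\mathbb Z^2$ have a bounded sum. So the conductance is bounded.

It remains to show that $G(x_\delta,o_\delta)\le Cu^\delta(x_\delta)$. From anywhere in a small disc about $o$, the walk is killed within $\delta^{-2}$ steps with probability bounded below. So it spends expected time $O(\delta^{-2})$ in the disc. By Harnack's inequality, $G(\cdot,o_\delta)\le C$ on a smaller concentric circle. By (i), $G(\cdot,o_\delta)\le Cu^\delta$ on that circle. This persists outside the circle because $u^\delta$ is superharmonic. □

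The path $Y$ begins with $(\omega_0,\dots,\omega_n)$ with probability $4^{-n}u^\delta(\omega_n)/u^\delta(x_\delta)$. So for every stopping time $\tau\ge\sigma$,
$$\mathbf P[\tau(Y)<\infty]=\frac{\mathbf E_{x_\delta}[u^\delta(S_\tau);\tau<\infty]}{u^\delta(x_\delta)}\le C\,\mathbf E_{x_\delta}\big[u^\delta(S_\tau);\tau<\infty\ \big|\ \sigma<\infty\big].\tag{5.1}$$
This reduces estimates for $Y$ to estimates for the unconditioned walk.

**5.2. *Regularity of the curves.*** Call an event depending on $\varepsilon$ and $\delta$ *unlikely* if $\lim_{\varepsilon\to0}\limsup_{\delta\to0}$ of its probability is $0$.

**Lemma 5.4.** *Fix $U$ as above, a neighborhood $V$ of $E$, a point $z\in\Omega\setminus(E\cup\overline U)$, and $\rho>0$. The following events are unlikely.*

(a) *At or after time $\sigma$, $Y$ visits a vertex outside $V$ within $d$-distance $\varepsilon$ of $\partial\Omega\cup\{z\}$.*

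(b) *$Y$ comes within $d$-distance $\varepsilon$ of $E$, and its remaining part has $d$-diameter greater than $\rho$. In case (A), the same holds with the Euclidean diameter.*

(c) *Two vertices of $\mathrm{LE}(Y)$ within $d$-distance $\varepsilon$ bound a subarc of $d$-diameter greater than $\rho$.*

*Proof.* (a) Apply (5.1) to the first such visit. Near $\partial\Omega$ and outside $V$, the factor $u^\delta$ is small. Near $z$ it is bounded, and $S$ is unlikely to get there by Lemma 5.1.

(b) In cases (I) and (P), let $\tau$ be the first exit from the ball of radius $\rho/3$ about $E$ after coming within $\varepsilon$ of $E$. Then $u^\delta(S_\tau)\le C$. In case (I), $S$ is unlikely to come that close, and in case (P) it is unlikely to leave the ball afterward. Both statements follow from Lemma 5.1, and (5.1) applies.

In case (A), $u^\delta$ is bounded. By (a) we may assume that the position at time $\sigma$ is in a fixed compact subset of $\Omega^\circ$. By Lemma 5.1(ii) and (5.1), we may then assume that the rest of the path lies in a fixed Euclidean disc. In that disc, points $d$-close to $\partial\Omega$ are close to $\partial D$ in the Euclidean metric. Now (F2) and (5.1) give the Euclidean statement, and (F1) gives the other.

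(c) We first prove a local version. Let $\mathbf B_1\subset\mathbf B_2\subset\mathbf B_3$ be concentric closed Euclidean discs of radii $r,2r,3r$ in $\Omega^\circ\setminus E$, and shrink $U$ to avoid them. We claim it is unlikely that $\mathrm{LE}(Y)$ has vertices $a,b\in\mathbf B_1$ with $|a-b|\le\varepsilon$ such that the arc from $a$ to $b$ leaves $\mathbf B_2$.

For any path, let $s_1<t_1<s_2<\cdots$ be the successive times at which it enters $\mathbf B_1$ and leaves $\mathbf B_2$. Call its pieces over the intervals $[s_i,t_i]$ *strands*. Suppose $a$ precedes $b$, and the last visit of $Y$ to $b$ falls in $[s_j,t_j)$. Let $c$ be the first vertex of $\mathrm{LE}(Y)$ after $a$ that is outside $\mathbf B_2$.

The last visit to $c$ precedes $s_j$, and after it $Y$ never meets the part of $\mathrm{LE}(Y)$ up to $c$. So $a$ lies on a strand of $\mathrm{LE}(Y[0,s_j])$ that $Y[s_j,t_j]$ avoids, although it comes within $\varepsilon$ of the part of this strand in $\mathbf B_1$.

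The path $\mathrm{LE}(Y[0,s_j])$ is known at time $s_j$. It is a subsequence of $Y[0,s_j]$, so it has fewer than $j$ strands. By (F2) and (5.1), the above happens for some $j\le m$ with probability at most $Cm^2((\varepsilon+\delta)/r)^\beta$.

After each $t_i$, the walk $S$ is killed before returning to $\mathbf B_1$ with probability at least some $c_0>0$. So $\mathbf P[s_{m+1}(Y)<\infty]\le C(1-c_0)^m$ by (5.1). Choosing $m$ large proves the claim.

For the general case, take $U$ and $V$ small. Use (b), and then (a), with $z=f(\infty)$ if $\infty\in D$. Outside an event of arbitrarily small probability, $Y$, and hence $\mathrm{LE}(Y)$, consists of three parts:

- an initial part near $0$, of diameter less than $\rho$;
- a middle part in a fixed compact set $F\subset\Omega^\circ\setminus E$;
- a final part near $E$, of diameter less than $\rho$.

Two sufficiently close vertices either lie in the same end part, or one of them lies in $F$. Cover $F$ by the interiors of finitely many discs $\mathbf B_1$ for which $\mathbf B_2$ has $d$-diameter less than $\rho$, and apply the claim. □

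**Proposition 5.1.** *Along every sequence $\delta\to0$, the laws of $\gamma^\delta$ are tight in $\mathcal C$. Every subsequential limit is almost surely a slit followed by an endpoint in $E$. It almost surely avoids any given point of $\Omega\setminus E$.*

*Proof.* Edges are uniformly small, so we may ignore the difference between vertices and other points of the curve. Cut $\gamma^\delta$ successively into arcs of diameter $2\rho$ and one shorter arc. Outside the event (c), the cut points are $\varepsilon$-separated, so their number is bounded in terms of $\varepsilon$. Hence the number of arcs is tight for each $\rho$, and (F5) gives tightness.

Since $\mathrm{LE}(Y)$ is a subsequence of $Y$, the events (a) and (b) are also unlikely for $\gamma^\delta$. Written with strict inequalities, all three events are open in $\mathcal C$, so their bounds pass to a limit $\gamma$.

Let $\varepsilon\to0$, and then shrink $U$, $V$ and $\rho$. By (a), $\gamma$ avoids $z$ and does not visit $\partial\Omega\setminus E$ after leaving $0$. It ends in $E$, and by (b) it is constant after first reaching $E$. By (c), $\gamma(s)=\gamma(t)$ only if $\gamma$ is constant on $[s,t]$. □

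## 6. Convergence of the curves.

**6.1. *Exchanging the targets.*** Fix $v\in\Omega^\circ\setminus(E\cup\{o\})$. Everything above applies to the interior target $v$, and we mark the corresponding objects with a tilde. For a simple path $\eta$ from $x_\delta$, with hitting time $\tau_\eta$, put
$$a^\delta(\eta)=u^\delta(o_\delta)-u^\delta_\eta(o_\delta)=\mathbf E_{o_\delta}[u^\delta(S_{\tau_\eta});\tau_\eta<\infty].\tag{6.1}$$
This is the probability that a path like $Y$, started from $o_\delta$, hits $\eta$.

**Lemma 6.1.** *With $c_\delta=\tilde u^\delta(x_\delta)/u^\delta(x_\delta)$,*
$$p(\eta)\big[\tilde a^\delta(\eta)-\tilde a^\delta(\eta^-)\big]=c_\delta\,\tilde p(\eta)\big[a^\delta(\eta)-a^\delta(\eta^-)\big].\tag{6.2}$$

*Proof.* Let $H(\eta)$ be the probability that $S$ from $o_\delta$ first hits $\eta$ at its last vertex $\eta_k$. Splitting at their first visit to $\eta_k$ the paths that meet $\eta$ but not $\eta^-$ gives
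$$a^\delta(\eta)-a^\delta(\eta^-)=H(\eta)\,u^\delta_{\eta^-}(\eta_k),$$
and likewise for $\tilde a^\delta$. By (2.1), both sides of (6.2) equal
$$m(\eta)H(\eta)\,u^\delta_{\eta^-}(\eta_k)\,\tilde u^\delta_{\eta^-}(\eta_k)\big/u^\delta(x_\delta).\qquad\square$$

**Proposition 6.1.** *Under every subsequential limit law of $\gamma^\delta$, the process $N^v$ is a local martingale on $[0,T)$.*

*Proof.* Pass to a further subsequence along which $\tilde\gamma^\delta$ also converges. Denote the two limit laws by $\mathbf P$ and $\tilde{\mathbf P}$. By Proposition 5.1, under both laws $\gamma(0,T)$ lies in $\Omega^\circ\setminus(E\cup\{v,o\})$. Put $a_t=u(o)-u_t(o)$, and define $\tilde a_t$ in the same way.

Let $\Phi\ge0$ be bounded and continuous on $\mathcal C$, and zero on the curves that meet some fixed neighborhood of $E\cup\{v\}$. Multiply (6.2) by $\Phi(\eta)$ and sum over $\eta$. The left side becomes the expectation of a Stieltjes sum of $\Phi$ against $\tilde a^\delta$, over the initial segments of $\mathrm{LE}(Y)$. The right side has the same form, with the targets exchanged. By (6.1) and Lemma 5.3(i), these sums are uniformly bounded.

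By Skorokhod's representation theorem, we may assume that the curves, suitably parametrized, converge uniformly almost surely. The values of $\Phi$ on their initial segments then converge uniformly. By (6.1), Lemma 5.1(ii) and Lemma 5.3(i), the increasing functions $a^\delta$ and $\tilde a^\delta$ converge to the continuous functions $a$ and $\tilde a$ on each initial segment that avoids $E\cup\{v\}$. Hence
$$\mathbf E\int_0^T\Phi(\gamma[0,t])\,d\tilde a_t=c\,\tilde{\mathbf E}\int_0^T\Phi(\gamma[0,t])\,da_t.\tag{6.3}$$
Here $c=\lim c_\delta$ exists and lies in $(0,\infty)$, since both expectations are positive and finite when $\Phi$ is positive on short curves.

Equation (6.3) says that two measures on the open set of curves avoiding $E\cup\{v\}$ coincide. It therefore holds for all Borel $\Phi\ge0$. By (4.2),
$$da_t=2Q_t(\xi_t)P_t(\varphi_t(o),\xi_t)\,dt,\qquad d\tilde a_t=N^v_t\,da_t.$$
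The density of $da_t$ is a positive function of $\gamma[0,t]$. Absorbing it into $\Phi$, we get
$$\mathbf E\int_0^T\Phi(\gamma[0,t])N^v_t\,dt=c\,\tilde{\mathbf E}\int_0^T\Phi(\gamma[0,t])\,dt.\tag{6.4}$$

Let $\sigma_n$ be the first time that $t+|\xi_t|+1/r_t+1/\tilde r_t+N^v_t$ reaches $n$. By Lemma 3.1(i) and continuity, under both laws $\sigma_n<\sigma_{n+1}<T$ for large $n$, and $\sigma_n\uparrow T$. Let $\zeta\le\sigma_n$ be a stopping time of the uncompleted filtration of $\xi$. In (6.4) take
$$\Phi(\gamma[0,t])=h^{-1}\mathbf 1\{\zeta<t<(\zeta+h)\wedge\sigma_{n+1}\}.$$
As $h\downarrow0$, bounded convergence gives $\mathbf E N^v_\zeta=c$. Since $\zeta$ is arbitrary, $N^v_{t\wedge\sigma_n}$ is a martingale. □

**6.2. *Proofs of the theorems.***

*Proof of Theorem 3.1.* Subsequential limits of $\gamma^\delta$ exist by Proposition 5.1. Apply Proposition 6.1 to a dense sequence of points $v_j\in\Omega^\circ\setminus(E\cup\{o\})$. By Proposition 4.1, every subsequential limit generates a continuous LERW. Its law is unique by Lemma 3.1(ii), since a slit is determined by its driving function. □

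*Proof of Theorem 3.2.* It suffices to treat an arbitrary sequence $\delta\to0$. By Theorem 3.1 we can couple the curves, and parametrize them injectively by $[0,1]$, so that $\sup_sd(\gamma^\delta(s),\gamma(s))\to0$ almost surely. These parametrizations define $\breve u$.

For $0<s_0<s_1<1$, the arc $\gamma[s_0,s_1]$ is a compact subset of $\Omega^\circ$. So on $[s_0,s_1]$ the convergence is also uniform in the Euclidean metric. In (i), take $s_0$ no later than the exit from $U$. In (ii), the continuity of $f^{-1}$ at $0$ allows $s_0=0$. In cases (I) and (P), the continuity of $f^{-1}$ at the target allows $s_1=1$, and we are done.

In case (A), fix $\rho,\theta>0$. By Lemma 5.4(b) there is $\varepsilon_1>0$ such that, for small $\delta$ and with probability at least $1-\theta$, the part of $\gamma^\delta$ after it comes within $d$-distance $\varepsilon_1$ of $E$ has Euclidean diameter at most $\rho$. Let $s_1<1$ be the first time that $\gamma$ is within $\varepsilon_1/2$ of $E$.

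With probability at least $1-\theta$, the diameter bound holds for infinitely many $\delta$ in the sequence. Then $\gamma[s_1,1)$ also has Euclidean diameter at most $\rho$, by pointwise convergence. So, with probability at least $1-2\theta-o(1)$, the Euclidean distance between the two curves on $[s_1,1)$ is at most $2\rho+o(1)$. Since $\rho$ and $\theta$ are arbitrary, the theorem follows. □

**Remark.** The curve $q_\delta$ does not depend on $f$. So Theorem 3.1 also shows that the law of the unparametrized curve $\gamma_0$ does not depend on $f$. This is the conformal invariance of continuous LERW up to time-change, which [20] obtains by an Itô computation.
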